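\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gh}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ravg}[1]{\langle #1\rangle^{\mathrm{ref}}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}

\title{The Ding--Song--Sun inequality\\ without symmetry or ferromagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

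\begin{abstract}
The Ding--Song--Sun (DSS) inequality bounds the response of a ferromagnet in an arbitrary background field by its response in zero background field. Recently it was extended from Ising spins to even scalar potentials in the GHS class. We show that only the model on its right-hand side needs to be an even scalar ferromagnet. The model on the left may have vector spins, asymmetric single spin measures and couplings of any sign, and the inequality holds for all coupling matrices if and only if it holds for one site. Moreover, it holds almost surely under a coupling in which the spins disagree only on a Fortuin--Kasteleyn cluster of the ferromagnet. We obtain such a coupling also for all bounded pair interactions, which gives strong spatial mixing up to the Ising critical point. Counterexamples rule out two natural further extensions.
\end{abstract}

\section{Ding--Song--Sun inequality for general spins and couplings}

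Our aim is to compare a general spin system on a finite set $\Lambda$ with an even scalar ferromagnet. The general system has spins in $\R^N$, arbitrary single spin probability measures $\rho_x$, and a symmetric coupling matrix $B$ made of $N\times N$ blocks $B_{xy}$. In the field $u\in(\R^N)^\Lambda$ its law is
\begin{equation}\label{eq:mu}
\mu^u(d\sigma)\propto\exp\Big[-\frac12(\sigma,B\sigma)+(\sigma,u)\Big]\prod_{x\in\Lambda}\rho_x(d\sigma_x),
\end{equation}
with expectation $\avg{\cdot}_u$. The \emph{reference model} has the same form, with spins $\varphi_x\in\R$, even single spin measures $\nu_x$, a field $h\in\R_+^\Lambda$, and a symmetric matrix $A$ such that
\begin{equation}\label{eq:AB}
B_{xx}=A_{xx}\,\id,\qquad \|B_{xy}\|\le K_{xy}:=-A_{xy}\quad(x\ne y).
\end{equation}
Its expectation is $\ravg{\cdot}_h$. Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. We always assume that both partition functions are finite for all fields. The inequality we want is
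\begin{equation}\label{eq:DSS}
\big|\avg{\sigma_x}_u-\avg{\sigma_x}_v\big|\le\ravg{\varphi_x}_h-\ravg{\varphi_x}_{-h}
\qquad\text{whenever }|u_y-v_y|\le2h_y\text{ for all }y\in\Lambda.
\end{equation}
When the two models coincide and $u,v=g\pm h$, this is the Ding--Song--Sun (DSS) inequality. We write $\rho\preceq\nu$ if \eqref{eq:DSS} holds for a single site with measures $\rho,\nu$, for every value $A>0$. Diagonal matrices show that $\rho_x\preceq\nu_x$ is necessary for \eqref{eq:DSS} to hold for all $A,B$.

We will derive \eqref{eq:DSS} from a statement about the Fortuin--Kasteleyn (FK) representation of the reference model. Add a ghost vertex $\gh$, with $\varphi_\gh=1$ and $K_{x\gh}=h_x$. Given $\varphi$, open the edges $xy$ of the complete graph on $\Lambda\cup\{\gh\}$ independently with probabilities $1-e^{-2K_{xy}(\varphi_x\varphi_y)_+}$. Let $\cC\subset\Lambda$ be the set of sites connected to $\gh$, and let $\lambda^h$ be the law of
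\begin{equation}
\xi=(\varphi_x1_{x\in\cC})_{x\in\Lambda}\in\R_+^\Lambda.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:AB} and that $\rho_x\preceq\nu_x$ for all $x$. If $|u_x-v_x|\le2h_x$ for all $x$, there is a coupling of $\sigma\sim\mu^u$, $\tau\sim\mu^v$ and $\xi\sim\lambda^h$ such that, almost surely,
\begin{equation}\label{eq:coupling}
\forall x\in\Lambda,\qquad|\sigma_x-\tau_x|\le2\xi_x.
\end{equation}
In particular \eqref{eq:DSS} holds, and the covariance matrices satisfy
\begin{equation}\label{eq:cov}
\forall g\in(\R^N)^\Lambda,\ \forall x,y\in\Lambda,\qquad
\big\|\avg{\sigma_x;\sigma_y}_g\big\|\le\ravg{\varphi_x\varphi_y}_0.
\end{equation}
\end{theorem}

Equality is attained in \eqref{eq:coupling} when the two models coincide and $u,v=\pm h$; see Lemma~\ref{lem:FK}. For measures with smooth densities, the single site condition is explicit.

\begin{proposition}\label{prop:criterion}
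Let $\rho\propto e^{-U}d\sigma$ and $\nu\propto e^{-V}d\varphi$ be probability measures, where $U\in C^2(\R^N)$, and $V\in C^2(\R)$ is even and tends to $+\infty$ at infinity. Then $\rho\preceq\nu$ if and only if, for all $g\in\R^N$, $r\ge0$ and unit vectors $e$,
\begin{equation}\label{eq:modulus}
\big(e,\nabla U(g+re)-\nabla U(g-re)\big)\ge2V'(r).
\end{equation}
\end{proposition}

\begin{remark}\label{rk:GHS}
Let $V\in C^2$ be in the Griffiths--Hurst--Sherman (GHS) class of \cite{EMN}: it is even, unbounded above, and $V'$ is convex on $[0,\infty)$. Then \eqref{eq:modulus} holds for $U(\sigma)=V(|\sigma|)$ and every $N$. To see this, note that $k(r)=V'(r)/r$ is nondecreasing. Put $p=g+re$, $q=g-re$, $s=(e,p)$ and $t=-(e,q)$, so that $s+t=2r$. The left-hand side of \eqref{eq:modulus} is $sk(|p|)+tk(|q|)$. If $s,t\ge0$, it is at least $V'(s)+V'(t)\ge2V'(r)$. If $t<0$, then $|p|\ge\max(|q|,r)$ and it is at least $2rk(|p|)\ge2V'(r)$. The case $s<0$ is symmetric.

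The main theorem of \cite{ABBD} is thus the case $N=1$, $U=V$, $B=A$ of \eqref{eq:DSS}. One may also add any convex function to $U$, symmetric or not. Finally, $\preceq$ is preserved under weak limits, which covers Ising spins and GHS potentials on a bounded interval.
\end{remark}

If the reference is the Ising model, $\nu_x=\frac12(\delta_1+\delta_{-1})$, the spins need no linear structure. Let $\rho_x$ be probability measures on Polish spaces $S_x$. For bounded measurable functions $J_{xy}$ and $f_x$, set
\begin{equation}
\mu^f(d\sigma)\propto\exp\Big[\sum_{\{x,y\}}J_{xy}(\sigma_x,\sigma_y)+\sum_xf_x(\sigma_x)\Big]\prod_x\rho_x(d\sigma_x).
\end{equation}
Write $\osc=\sup-\inf$, and replace \eqref{eq:AB} by the condition that, for all $s,s'\in S_x$ and $t,t'\in S_y$,
\begin{equation}\label{eq:cross}
J_{xy}(s,t)-J_{xy}(s',t)-J_{xy}(s,t')+J_{xy}(s',t')\le4K_{xy}.
\end{equation}

\begin{theorem}\label{thm:bounded}
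Assume \eqref{eq:cross} and that $\osc(f_x-g_x)\le4h_x$ for all $x$. Then $\sigma\sim\mu^f$ and $\tau\sim\mu^g$ can be coupled with the cluster $\cC$ of the Ising model with couplings $K$ and field $h$ so that $\sigma=\tau$ outside $\cC$.
\end{theorem}

\begin{corollary}\label{cor:mixing}
Let $\beta_c$ be the critical inverse temperature of the Ising model on $\Z^d$, $d\ge2$. Consider any single spin measures and any nearest neighbour interactions on $\Z^d$ satisfying \eqref{eq:cross} with $K_{xy}=\beta$. If $\beta\le\beta_c$, there is at most one Gibbs measure. If $\beta<\beta_c$, strong spatial mixing holds: for all finite $\Delta\subset\Lambda\subset\Z^d$, changing the boundary condition of $\Lambda$ at one site $y$ changes the law of $\sigma_\Delta$ by at most $Ce^{-c\,\mathrm{dist}(y,\Delta)}$ in total variation. The constants $c,C>0$ depend only on $d$ and $\beta$.
\end{corollary}

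This applies, in arbitrary external fields, to Ising spin glasses with couplings in $[-\beta,\beta]$ and to Potts models with interactions $\pm2\beta1_{\sigma_x=\sigma_y}$. The Ising model itself shows that $\beta_c$ is optimal.

Ding, Song and Sun \cite{DSS} proved their inequality for Ising ferromagnets and deduced strong spatial mixing for those models. Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD} extended it to the GHS class, and Ho \cite{Ho} gave another proof, which allows bounded intervals. These works concern expectations in even scalar ferromagnets, and their proofs use the FKG inequality. The ferromagnetic case of \eqref{eq:cov} is the input to the log-Sobolev inequalities of \cite{BD,ShG}. A version for Ising spins with signed couplings, on tree-like blocks of a sparse graph, appears in \cite[Appendix~A.5]{EZ}. Theorem~\ref{thm:bounded} belongs to the disagreement percolation method of van den Berg and Maes \cite{BM}, where the dominating process is independent percolation. For spin glasses in zero field, uniqueness by comparison with the ferromagnetic FK model goes back to Newman \cite{Newman}.

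Our proofs use the double induction of \cite{DSS}. For Theorem~\ref{thm:main}, we run the Polchinski flow of \cite{ABBD} at one site only, as a diffusion, in each of the three systems. We couple the diffusions so that the distance between the first two is at most twice the third. If the third hits zero, the two fields at that site have become equal. Otherwise the site joins the cluster and can be removed. Condition \eqref{eq:modulus} is the modulus of convexity of Andrews and Clutterbuck \cite{AC}, and reflection coupling was used by Conforti \cite{Conforti} to propagate such moduli along this flow. Interpolating between reflection and synchronous coupling is a device from \cite{Eberle}, and representing an FK edge by a Brownian bridge is an idea from \cite{Lupu}. The proof of Theorem~\ref{thm:bounded} needs no diffusions. Section~\ref{sec:counter} shows that the single site condition cannot be imposed for just one value of $A$, and that an $O(N)$ model cannot serve as its own reference.

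\subsection{Cluster representation and regularisation}

The first lemma is standard; see \cite{GKPPS} for the FK representation of real-valued spins.

\begin{lemma}\label{lem:FK}
If $\varphi$ has the reference law in the field $h$, then $\varphi-2\xi$ has the reference law in the field $-h$. Hence $\E[\xi_x]=\ravg{\varphi_x}_h$, and \eqref{eq:coupling} implies \eqref{eq:DSS} and \eqref{eq:cov}.
\end{lemma}

\begin{proof}
In the joint law of spins and edges, a closed edge has weight $e^{-K_{xy}|\varphi_x\varphi_y|}$ and an open edge has weight $2\sinh(K_{xy}(\varphi_x\varphi_y)_+)$. Reversing all spins in $\Lambda\setminus\cC$ preserves these weights, so $2\xi-\varphi$ has the same law as $\varphi$. This gives the first two claims, and \eqref{eq:DSS} follows by taking expectations in \eqref{eq:coupling}. For \eqref{eq:cov}, take $u,v=g\pm\epsilon e1_y$ and $h=\epsilon1_y$ with $|e|=1$, and let $\epsilon\to0$.
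\end{proof}

Call a triple of laws for $(\sigma,\tau,\xi)$ \emph{admissible} if it has a coupling satisfying \eqref{eq:coupling}. In the setting of Theorem~\ref{thm:bounded}, we require instead that $\sigma_x=\tau_x$ whenever $\xi_x=0$, with $\xi\in\{0,1\}^\Lambda$.

\begin{lemma}\label{lem:mixture}
Weak limits and mixtures of admissible triples are admissible.
\end{lemma}

\begin{proof}
If the marginals converge, the couplings are tight, and the constraint is a closed set. This settles weak limits. Finite mixtures are clearly admissible. By the law of large numbers, any mixture is a weak limit of finite ones.
\end{proof}

Call a pair of $C^1$ potentials $(U,V)$ \emph{regular} if it satisfies \eqref{eq:modulus}, $V$ is even, $V'$ is bounded, and $\nabla U$ and $V'$ are Lipschitz. By the \emph{regular case} we mean that $A$ is positive definite and $\rho_x=e^{-U_x}d\sigma_x$, $\nu_x=e^{-V_x}d\varphi_x$ for regular pairs $(U_x,V_x)$. These measures may be infinite, but the models are well defined. Indeed, the potentials are bounded below by $-C(1+|\cdot|)$, and \eqref{eq:AB} gives
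\begin{equation}\label{eq:Bpos}
(\sigma,B\sigma)\ge\sum_{x,y}A_{xy}|\sigma_x||\sigma_y|\ge c|\sigma|^2.
\end{equation}

\begin{lemma}\label{lem:reg}
Suppose that, in the regular case, $(\mu^u,\mu^v,\lambda^h)$ is admissible whenever $|u_x-v_x|\le2h_x$ for all $x$. Then Theorem~\ref{thm:main} and Proposition~\ref{prop:criterion} hold.
\end{lemma}

\begin{proof}
\emph{Smooth potentials.} First let $A$ be positive definite, and let each pair $(U,V)=(U_x,V_x)$ be as in Proposition~\ref{prop:criterion} and satisfy \eqref{eq:modulus}. Choose $r_0>0$ with $V'(r_0)\ge0$ and set $\kappa=\max_{[0,r_0]}|V'|$. Any segment can be cut into pieces of length $2r_0$ and one shorter piece. Summing \eqref{eq:modulus} over the pieces shows that its left-hand side is always at least $-2\kappa$. In particular $U\ge-C(1+|\cdot|)$.

Let $\chi_n:\R_+\to[0,1]$ be smooth, nonincreasing, compactly supported and equal to $1$ on $[0,n]$. Define an even function $V_n$ by $V_n(0)=V(0)$ and $V_n'=\chi_nV'-(1-\chi_n)\kappa$ on $\R_+$. Then $(U,V_n)$ satisfies \eqref{eq:modulus} and $V_n\to V$ pointwise. Integration by parts gives $V_n\ge\inf V-\kappa|\cdot|$. By dominated convergence and Lemma~\ref{lem:mixture}, we may therefore assume instead that $V'$ is bounded and $L$-Lipschitz for some $L>0$. Then \eqref{eq:modulus} gives $\nabla^2U\ge-L$.

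For $\epsilon<1/(2L)$, let $U^\epsilon(z)=\min_p[U(p)+|p-z|^2/(2\epsilon)]$. The minimiser $P(z)$ is the unique solution of $z=p+\epsilon\nabla U(p)$. It is Lipschitz in $z$, and
\[
\nabla U^\epsilon(z)=\frac{z-P(z)}{\epsilon}=\nabla U(P(z)).
\]
Define $V^\epsilon$ likewise. Its minimiser $Q$ is the inverse of the increasing map $r\mapsto r+\epsilon V'(r)$. If $z-z'=2Re$ and $|P(z)-P(z')|=2r$, then \eqref{eq:modulus} yields $R\ge r+\epsilon V'(r)$, that is, $r\le Q(R)$. Hence
\[
\big(e,\nabla U^\epsilon(z)-\nabla U^\epsilon(z')\big)\ge\frac{2R-2Q(R)}{\epsilon}=2(V^\epsilon)'(R),
\]
and $(U^\epsilon,V^\epsilon)$ is regular. As $\epsilon\to0$, these potentials converge pointwise to $U,V$, with a common lower bound $-C(1+|\cdot|)$. Thus $(\mu^u,\mu^v,\lambda^h)$ is admissible. For $|\Lambda|=1$, this shows that \eqref{eq:modulus} implies $\rho\preceq\nu$.

\emph{General measures.} Let $\rho\preceq\nu$, and let $e^{-U_\epsilon}$ and $e^{-V_\epsilon}$ be the densities of their convolutions with the centred Gaussian of covariance $\epsilon\,\id$. Then $\nabla U_\epsilon(z)=(z-\avg{\sigma}_{z/\epsilon})/\epsilon$, where the mean is that of a single site with $A=1/\epsilon$, and similarly for $V_\epsilon$. Therefore $(U_\epsilon,V_\epsilon)$ satisfies \eqref{eq:modulus}. In the setting of Proposition~\ref{prop:criterion}, $\nabla U_\epsilon\to\nabla U$ and $V_\epsilon'\to V'$ pointwise, which completes its proof.

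Finally let $A,B,\rho_x,\nu_x$ be as in Theorem~\ref{thm:main}, and choose $b$ such that $A+b\,\id$ is positive definite. At each site, add $\delta|\cdot|^4-\frac b2|\cdot|^2$ to both $U_\epsilon$ and $V_\epsilon$, where $\delta>0$. By Remark~\ref{rk:GHS} this preserves \eqref{eq:modulus}, so the first part applies with $A+b\,\id$ and $B+b\,\id$. The terms containing $b$ cancel. The quartic terms make the Gibbs weights bounded, and the edge probabilities are continuous in $\varphi$, so the three laws converge weakly as $\epsilon\to0$. Then let $\delta\to0$, by monotone convergence, and use Lemma~\ref{lem:mixture} for both limits.
\end{proof}

\subsection{The Polchinski flow at a single site}

The constants in this subsection and the next may depend on the potentials, but not on times or points.

\begin{definition}
A function $\Phi\in C^1(\R^n)$ is \emph{confining} if $\nabla\Phi$ is Lipschitz and, for some $c\in(0,1]$,
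\begin{equation}\label{eq:confining}
\forall p,q\in\R^n,\qquad(\nabla\Phi(p)-\nabla\Phi(q),p-q)\ge c|p-q|^2-C.
\end{equation}
For $t\in(0,1]$ and $z\in\R^n$, its fluctuation measure is
\begin{equation}
\pi_{t,z}(dp)\propto e^{-\Psi_{t,z}(p)}\,dp,\qquad
\Psi_{t,z}(p)=\Phi(p)-\frac{|p|^2}2+\frac{|p-z|^2}{2t}.
\end{equation}
We set $\pi_{0,z}=\delta_z$ and write $M_t(z)$ for the mean of $\pi_{t,z}$.
\end{definition}

In the regular case, the Hamiltonians of both models are confining, by \eqref{eq:modulus} and \eqref{eq:Bpos}. This passes to their marginals.

\begin{lemma}\label{lem:marginal}
If $H$ is confining on $\R^n\times\R^m$, then $\Phi(p)=-\log\int e^{-H(p,\eta)}\,d\eta$ is confining on $\R^n$.
\end{lemma}

\begin{proof}
Let $\E_p$ denote expectation for the law proportional to $e^{-H(p,\eta)}d\eta$, so that $\nabla\Phi(p)=\E_p[\nabla_1H]$. Integration by parts gives $\E_p[\nabla_2H]=0$ and $\E_p[(\nabla_2H,\eta)]=m$. Average \eqref{eq:confining} for $H$ at the points $(p,\eta)$ and $(q,\eta')$, where $\eta,\eta'$ are independent samples from $\E_p,\E_q$. The result is
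\[
(\nabla\Phi(p)-\nabla\Phi(q),p-q)+2m\ge c|p-q|^2+c\,\E|\eta-\eta'|^2-C.
\]
This proves \eqref{eq:confining} for $\Phi$. For $p=q$, it bounds the variance of every $1$-Lipschitz function of $\eta$, uniformly in $p$. Hence $\nabla_p\E_p[f]=-\cov_p(f,\nabla_1H(p,\cdot))$ is bounded by $C\,\mathrm{Lip}(f)$. Apply this to $f=\nabla_1H(q,\cdot)$ in
\[
\nabla\Phi(p)-\nabla\Phi(q)=\E_p[\nabla_1H(p,\cdot)-f]+\E_p[f]-\E_q[f]
\]
to see that $\nabla\Phi$ is Lipschitz.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $\Phi$ be confining. For all $t\in(0,1]$, the map $M_t$ is $(1+Ct)$-Lipschitz, and every critical point $p_*$ of $\Psi_{t,z}$ satisfies $|M_t(z)-p_*|\le Ct^{3/2}$.
\end{lemma}

\begin{proof}
The function $\Psi_{t,z}$ satisfies \eqref{eq:confining} with $c-1+1/t\ge c/t$ in place of $c$. Integration by parts under $\pi_{t,z}$ gives
\[
n=\E\big[(\nabla\Psi_{t,z}(p),p-p_*)\big]\ge\frac ct\,\E|p-p_*|^2-C,
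\]
so $\E|p-p_*|^2\le Ct$. Let $L$ be a Lipschitz constant of $G(p)=\nabla\Phi(p)-p$. From $\E[\nabla\Psi_{t,z}]=0$ we get $M_t(z)=z-t\,\E[G(p)]$, whereas $p_*=z-tG(p_*)$. Thus $|M_t(z)-p_*|\le Lt\,\E|p-p_*|\le Ct^{3/2}$.

The Jacobian of $M_t$ is $1/t$ times the covariance of $\pi_{t,z}$, so it is bounded uniformly in $t$ and $z$. If $Lt\le1/2$, then $\Psi_{t,z}$ is $(1/t-L)$-convex, and the Brascamp--Lieb inequality improves the bound to $1/(1-Lt)$. Together these give $1+Ct$.
\end{proof}

For $t\in(0,1]$, consider the diffusion associated with the Polchinski flow (see \cite{BBD}):
\begin{equation}\label{eq:SDE}
dX_s=b_s(X_s)\,ds+dW_s,\qquad X_0=z,\qquad b_s(p)=\frac{M_{t-s}(p)-p}{t-s}.
\end{equation}
By Lemma~\ref{lem:mean} it has a unique strong solution on $[0,t)$. The drift is $\nabla\log(e^{(t-s)\Delta/2}F)$ with $F=e^{-\Phi+|\cdot|^2/2}$, so the law of $X$ is Wiener measure reweighted by $F(X_t)$. Therefore $X$ extends continuously to $[0,t]$, its endpoint has law $\pi_{t,z}$, and given the endpoint it is a Brownian bridge. By the strong Markov property, the law of $X_t$ given the past at a stopping time $T\le t$ is $\pi_{t-T,X_T}$. In particular,
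\begin{equation}\label{eq:martingale}
\pi_{t,z}=\E[\pi_{t-T,X_T}],\qquad M_t(z)=\E[M_{t-T}(X_T)].
\end{equation}

\subsection{Reflection coupling}

The next proposition takes the place of the maximum principle in \cite{ABBD,Ho}. Superscripts indicate which potential is used.

\begin{proposition}\label{prop:reflection}
Let $\Phi_1,\Phi_2$ be confining on $\R^N$ and $\Phi_0$ confining on $\R$. Assume that, for all $z\in\R^N$, $r\ge0$, $|e|=1$ and $t\in(0,1]$,
\begin{align}
\big(e,\nabla\Phi_1(z+re)-\nabla\Phi_2(z-re)\big)&\ge2\Phi_0'(r),\label{eq:initial}\\
|M^1_t(z)-M^2_t(z)|&\le2M^0_t(0).\label{eq:boundary}
\end{align}
Let $t\in(0,1]$, $w>0$ and $|z_1-z_2|\le2w$. Then the solutions $X,Y,R$ of \eqref{eq:SDE} for $\Phi_1,\Phi_2,\Phi_0$, started at $z_1,z_2,w$, can be realised in a common filtration so that
\begin{equation}
|X_T-Y_T|\le2R_T,\qquad\text{where } T=t\wedge\inf\{s:R_s=0\}.
\end{equation}
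\end{proposition}

\begin{proof}
We will show that the following lower semicontinuous function vanishes:
\[
\delta(t)=\sup_{|z_1-z_2|\le2w}\Big(\tfrac12|M^1_t(z_1)-M^2_t(z_2)|-M^0_t(w)\Big)_+.
\]

\emph{Step 1: an a priori bound.} Given $|z_1-z_2|\le2w$, let $p,q$ be critical points of $\Psi^1_{t,z_1},\Psi^2_{t,z_2}$. Write $p-q=2re$ with $r\ge0$ and $|e|=1$. By \eqref{eq:initial},
\[
0=\big(e,\nabla\Psi^1_{t,z_1}(p)-\nabla\Psi^2_{t,z_2}(q)\big)\ge2\Phi_0'(r)-2r+\frac{2r-2w}t=2(\Psi^0_{t,w})'(r).
\]
Since $(\Psi^0_{t,w})'$ tends to $+\infty$, it has a zero $r_*\ge r$. Lemma~\ref{lem:mean}, applied at $p$, $q$ and $r_*$, gives
\begin{equation}\label{eq:apriori}
\delta(t)=O(t^{3/2}),\qquad\text{uniformly in } t\in(0,1].
\end{equation}

\emph{Step 2: the coupling.} Choose Lipschitz functions $\alpha,\bar\alpha:\R_+\to[0,1]$ with $\alpha^2+\bar\alpha^2=1$, such that $\alpha=0$ on $[0,\frac14]$ and $\alpha=1$ on $[\frac12,\infty)$. Write $X-Y=2re$ as before, and evaluate $\alpha,\bar\alpha$ at $r/R$. For independent Brownian motions $W,W'$ in $\R^N$ and $W''$ in $\R$, solve
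\begin{align*}
dX&=b^1_s(X)\,ds+\alpha\,dW+\bar\alpha\,dW',\\
dY&=b^2_s(Y)\,ds+\alpha\,\big(dW-2e\,(e,dW)\big)+\bar\alpha\,dW',\\
dR&=b^0_s(R)\,ds+\alpha\,(e,dW)+\bar\alpha\,dW''.
\end{align*}
The coefficients are locally Lipschitz in space on $\{R>0,\ s<t\}$, because $\alpha$ vanishes near $r=0$. By L\'evy's characterisation, each of the three noise terms is a Brownian motion up to the lifetime of the solution. Continue them independently afterwards. Then $X,Y,R$ extend to solutions of \eqref{eq:SDE}, continuous on $[0,t]$, and the lifetime is $T$.

Let $D=r-R$, so $D_0\le0$. At times $s<T$ with $D_s>0$ we have $\alpha=1$. The noise of $X-Y$ is then parallel to $e$, so $r$ has no It\^o correction and has the same noise as $R$. Fix $C$ such that each $M^i_\theta$ is $(1+C\theta)$-Lipschitz. With $\theta=t-s$, at such times,
\begin{align*}
\theta\,\frac{dD}{ds}&=\tfrac12\big(e,M^1_\theta(X)-M^2_\theta(Y)\big)-M^0_\theta(R)-D\\
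&\le\delta(\theta)+M^0_\theta(r)-M^0_\theta(R)-D\le\delta(\theta)+C\theta D.
\end{align*}
Gronwall's inequality on each interval where $D>0$ yields
\begin{equation}\label{eq:D}
D_T\le I(t):=\int_0^te^{C\theta}\,\frac{\delta(\theta)}\theta\,d\theta.
\end{equation}

\emph{Step 3: closing the estimate.} Now let $\theta=t-T$. We claim that
\[
\tfrac12|M^1_\theta(X_T)-M^2_\theta(Y_T)|-M^0_\theta(R_T)\le(1+Ct)I(t).
\]
If $\theta=0$, the left-hand side equals $D_T$. If $\theta>0$, then $R_T=0$, and \eqref{eq:boundary} bounds it by $\frac12|M^1_\theta(X_T)-M^1_\theta(Y_T)|\le(1+Ct)D_T$. So the claim follows from \eqref{eq:D}.

Take expectations using \eqref{eq:martingale}, and then the supremum over starting points. The case $w=0$ is covered by \eqref{eq:boundary}. We obtain $\delta(t)\le(1+Ct)I(t)$ for every $t\in(0,1]$, and hence $I'(t)\le(1/t+C')I(t)$ almost everywhere. Thus $e^{-C't}I(t)/t$ is nonincreasing. It is nonnegative, and by \eqref{eq:apriori} it tends to $0$ as $t\to0$. Therefore $I=0$, and \eqref{eq:D} gives $D_T\le0$.
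\end{proof}

\subsection{Induction and proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:reg} we may work in the regular case. We show that $(\mu^u,\mu^v,\lambda^h)$ is admissible, for all matrices, potentials and fields, by induction on $|\Lambda|$ and then on the number of sites with $h_x>0$. If $h=0$, then $u=v$ and we take $\sigma=\tau$. Otherwise fix a site $o$ with $h_o>0$.

Set $u_o$, $v_o$ and $h_o$ to zero, keep the other fields, and let $e^{-\Phi_1}$, $e^{-\Phi_2}$ and $e^{-\Phi_0}$ be the resulting densities of the spin at $o$ in the three systems. The $\Phi_i$ are confining by Lemma~\ref{lem:marginal}. Let $\mu^i_{t,z}$ be the law of the whole configuration when the spin at $o$ is drawn from $\pi^i_{t,z}$ and the others from their conditional law in system $i$. In particular, $\mu^u=\mu^1_{1,u_o}$ and $\mu^v=\mu^2_{1,v_o}$. These laws remain in the regular case:
\begin{itemize}
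\item For $t>0$, the diagonal coupling at $o$ is increased by $1/t-1$ and the field at $o$ is $z/t$.
\item For $t=0$, the spins at $o$ are fixed, say to $p$, $q$ and $r$. The systems on $\Lambda\setminus\{o\}$ then have fields $u_y-B_{yo}p$, $v_y-B_{yo}q$ and $h_y+K_{yo}r$.
\end{itemize}
Let $\lambda_{t,0}$, for $t>0$, be the law of $\xi$ in the model $\mu^0_{t,0}$. Let $\lambda_{0,r}$, for $r\ge0$, be the product of $\delta_r$ at $o$ with the law of $\xi$ on $\Lambda\setminus\{o\}$ in the field $h_y+K_{yo}r$. By \eqref{eq:AB} and the induction hypothesis, the following triples are admissible:
\begin{align}
&(\mu^1_{t,z},\mu^2_{t,z},\lambda_{t,0}),&&t\in(0,1],\ z\in\R^N,\label{eq:ind1}\\
&(\mu^1_{0,p},\mu^2_{0,q},\lambda_{0,r}),&&|p-q|\le2r.\label{eq:ind2}
\end{align}
Two lemmas allow us to write the original triple as a mixture of these.

\begin{lemma}[Boundary and initial conditions]\label{lem:conditions}
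The potentials $\Phi_i$ satisfy \eqref{eq:initial} and \eqref{eq:boundary}.
\end{lemma}

\begin{proof}
Taking means at $o$ in \eqref{eq:ind1} gives \eqref{eq:boundary}. Next let $p-q=2re$, and let $m^1_y,m^2_y,m^0_y$ be the means at $y\ne o$ under $\mu^1_{0,p},\mu^2_{0,q},\mu^0_{0,r}$. By \eqref{eq:ind2}, $|m^1_y-m^2_y|\le2m^0_y$. Using \eqref{eq:AB} and \eqref{eq:modulus},
\begin{align*}
(e,\nabla\Phi_1(p)-\nabla\Phi_2(q))
&=(e,\nabla U_o(p)-\nabla U_o(q))+2A_{oo}r+\sum_{y\ne o}\big(e,B_{oy}(m^1_y-m^2_y)\big)\\
&\ge2V_o'(r)+2A_{oo}r-2\sum_{y\ne o}K_{oy}m^0_y=2\Phi_0'(r).\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Decomposition of the cluster]\label{lem:cluster}
Let $R$ solve \eqref{eq:SDE} for $\Phi_0$ with $t=1$ and $R_0=h_o$, and let $T=1\wedge\inf\{s:R_s=0\}$. Then $\lambda^h=\E[\lambda_{1-T,R_T}]$.
\end{lemma}

\begin{proof}
Set $\varphi_o=R_1$. Given $\varphi_o$, sample the other spins and all edges except $o\gh$ independently of the path. The path is a Brownian bridge of duration one from $h_o$ to $\varphi_o$. By the reflection principle it stays positive with probability $1-e^{-2h_o(\varphi_o)_+}$. We therefore obtain the correct joint law of spins and edges by opening $o\gh$ exactly when the path stays positive.

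Condition on the path up to time $T$. If $T<1$, the edge $o\gh$ is closed, $\varphi$ has law $\mu^0_{1-T,0}$, and the other edges keep their conditional law given $\varphi$. So $\xi$ has law $\lambda_{1-T,0}$. If $T=1$, then almost surely $o\gh$ is open and $\xi_o=R_1>0$. For $y\ne o$, the edges $yo$ and $y\gh$ then act as a single edge to the ghost, closed with probability $e^{-2(h_y+K_{yo}R_1)(\varphi_y)_+}$. So $\xi$ has law $\lambda_{0,R_1}$.
\end{proof}

\begin{proof}[Conclusion of the proof]
By Lemma~\ref{lem:conditions}, Proposition~\ref{prop:reflection} applies with $t=1$ and starting points $u_o,v_o,h_o$. By \eqref{eq:martingale} and Lemma~\ref{lem:cluster},
\[
(\mu^u,\mu^v,\lambda^h)=\E\big[(\mu^1_{1-T,X_T},\ \mu^2_{1-T,Y_T},\ \lambda_{1-T,R_T})\big].
\]
If $T<1$, then $R_T=0$ and $X_T=Y_T$, so the triple on the right has the form \eqref{eq:ind1}. If $T=1$, it has the form \eqref{eq:ind2}. Lemma~\ref{lem:mixture} completes the induction.
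\end{proof}

\subsection{Bounded interactions and proof of Theorem~\ref{thm:bounded}}

As in \cite{DSS}, we write the Ising model as a mixture of the models with $h_o=0$ and $h_o=\infty$. The point is that $\mu^f$ and $\mu^g$ can be decomposed with the same mixing weight.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We use the same induction. If $h=0$, then $\mu^f=\mu^g$. Otherwise let $h_o>0$, let $h'$ be $h$ with $h_o$ set to zero, and put $m=\ravg{\varphi_o}_{h'}$. Given that $o\gh$ is closed, the spins and the other edges have their law in the field $h'$. The probability $a_0$ that this edge is closed therefore satisfies
\begin{equation}\label{eq:a0}
\frac1{a_0}=\ravg{e^{2h_o(\varphi_o)_+}}_{h'}=1+\frac{1+m}2\,(e^{2h_o}-1).
\end{equation}
Given that it is open, $\xi$ has law $\lambda_{0,1}$, as in Lemma~\ref{lem:cluster}. Thus $\lambda^h=a_0\lambda^{h'}+(1-a_0)\lambda_{0,1}$.

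After adding a constant, $\ell=f_o-g_o$ takes values in $[0,4h_o]$. For $c$ in this interval, consider the functions of the spin at $o$ given by
\[
w_1=e^{-(\ell-c)_+},\qquad w_2=e^{-(c-\ell)_+}.
\]
Both are at most $1$, with $w_2=1$ for $c=0$ and $w_1=1$ for $c=4h_o$. By continuity we can choose $c$ so that $\mu^f(w_1)=\mu^g(w_2)=:a$. Let $\mu_1=w_1\mu^f/a$ and $\mu_2=w_2\mu^g/a$. Their fields at $o$ differ by $\ell+\log w_1-\log w_2=c$, a constant. By induction, $(\mu_1,\mu_2,\lambda^{h'})$ is admissible. Since $o\in\cC$ with probability $m$ in the field $h'$,
\begin{equation}\label{eq:TV}
\mu_1(\ell>c)+\mu_2(\ell\le c)\le1+m.
\end{equation}

We claim that $a\ge a_0$, and may assume $a<1$. From $1/a=\mu_1(1/w_1)=\mu_2(1/w_2)$ we get
\[
\frac1a-1\le(e^{4h_o-c}-1)\,\mu_1(\ell>c),\qquad\frac1a-1\le(e^c-1)\,\mu_2(\ell\le c).
\]
In particular $0<c<4h_o$. The function $s\mapsto1/(e^s-1)$ is convex for $s>0$, so \eqref{eq:TV} gives
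\[
\Big(\frac1a-1\Big)\frac2{e^{2h_o}-1}\le\Big(\frac1a-1\Big)\Big(\frac1{e^{4h_o-c}-1}+\frac1{e^c-1}\Big)\le1+m.
\]
Comparison with \eqref{eq:a0} proves the claim.

It follows that $\mu^f-a_0\mu_1=(1-a_0w_1/a)\mu^f$ is a nonnegative measure of mass $1-a_0$. Its density with respect to $\mu^f$ depends only on $\sigma_o$, so after normalisation it is a mixture of the laws $\mu^f(\cdot\,|\,\sigma_o=s)$. The same holds for $\mu^g-a_0\mu_2$. For any $s,s'$, the conditioned systems have fields $f_y+J_{oy}(s,\cdot)$ and $g_y+J_{oy}(s',\cdot)$. By \eqref{eq:cross}, their difference has oscillation at most $4(h_y+K_{oy})$. The induction on $|\Lambda|$ shows that
\[
\big(\mu^f(\cdot\,|\,\sigma_o=s),\ \mu^g(\cdot\,|\,\sigma_o=s'),\ \lambda_{0,1}\big)
\]
is admissible. Draw $s,s'$ independently from the two mixing laws and apply Lemma~\ref{lem:mixture}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
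Given two boundary conditions, apply Theorem~\ref{thm:bounded} with $h_x$ equal to $\beta$ times the number of neighbours of $x$ outside $\Lambda$ where they are allowed to differ. The total variation distance on $\Delta$ is at most $\mathbb{P}(\cC\cap\Delta\ne\varnothing)\le\sum_{x\in\Delta}\ravg{\varphi_x}_h$.

If they may differ everywhere, $\ravg{\varphi_x}_h$ is the Ising magnetisation with plus boundary condition. For $\beta\le\beta_c$ it tends to $0$ as $\Lambda\uparrow\Z^d$ \cite{Yang,ADS}, and uniqueness follows. If they differ only at $y$, then $\ravg{\varphi_x}_h$ is the zero field two-point function $\avg{\varphi_x\varphi_y}$ on $\Lambda\cup\{y\}$. By Griffiths' inequality it is at most the two-point function on $\Z^d$, which decays exponentially for $\beta<\beta_c$ \cite{ABF}.
\end{proof}

\subsection{Two counterexamples}\label{sec:counter}

The relation $\rho\preceq\nu$ involves all diagonal couplings, and this is necessary when $A$ is arbitrary. If the diagonal of $A$ is fixed to zero, one might hope that the single site inequality with $A=0$ is enough. One might also hope to bound the covariance of an $O(N)$ model by that of the same model in zero field. Both statements fail for two sites.

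\begin{proposition}
\textup{(i)} There is an even probability measure $\nu$ on $\{0,\pm1,\pm2\}$ that satisfies the GHS and DSS inequalities for a single site with $A=0$, but has the following property. If $\sigma_1$ has single spin measure $\nu$ and $\sigma_2$ is an Ising spin, then $\avg{\sigma_1;\sigma_1}_g>\avg{\sigma_1;\sigma_1}_0$ for some ferromagnetic $A$ with zero diagonal and some $g\in\R^2$.

\textup{(ii)} For two spins with the uniform measure on the unit sphere of $\R^N$, $N\ge2$, there are $J>0$ and a field $g$ such that the model with interaction $J(\sigma_1,\sigma_2)$ satisfies $\|\avg{\sigma_1;\sigma_2}_g\|>\|\avg{\sigma_1;\sigma_2}_0\|$.
\end{proposition}

\begin{proof}
(i) For $b\in[1,10]$, let $\nu$ have Laplace transform $e^{F(z)}=\cosh z\,(\cosh z+b)/(1+b)$. With $k=\cosh z$,
\[
F'''(z)=\frac{Q_b(k)\sinh z}{k^3(k+b)^3},\qquad Q_b(k)=(b^2-2-bk)k^3-2(k+b)^3.
\]
The quantity $\max_{k\ge1}Q_b(k)$ is continuous in $b$. It is negative for $b=1$, and positive for $b=10$ because $Q_{10}(6)=16$. Fix $b$ for which it is zero. Then $F'''\le0$ on $\R_+$, which is the GHS inequality. Since $F''$ is even and nonincreasing on $\R_+$, the integral $\int_{g-h}^{g+h}F''$ is largest at $g=0$, which is the DSS inequality.

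As $Q_b(1)<0$, there is $z_*>0$ with $F'''(z_*)=0$. The function $e^{2F}F'''$ is negative just to the left of $z_*$, so its derivative is positive at some $J\in(0,z_*)$. Take the interaction $J\sigma_1\sigma_2$. Given $g_1$, choose the unique $g_2$ for which $\sigma_2$ is uniform on $\{\pm1\}$; for $g_1=0$ this is $g_2=0$. Conditioning on $\sigma_2$ gives
\[
\avg{\sigma_1;\sigma_1}_g=\tfrac12\big[F''(J+g_1)+F''(J-g_1)\big]+\tfrac14\big[F'(J+g_1)+F'(J-g_1)\big]^2.
\]
This is even in $g_1$, and its second derivative at $0$ is $F''''(J)+2F'(J)F'''(J)>0$.

(ii) Let $e_N$ be the last basis vector, $0<\epsilon<N^{-1/2}$, and $g_1=-g_2=2\epsilon Je_N$. The Gibbs weight is proportional to $\exp[-\frac J2|\sigma_1-\sigma_2-2\epsilon e_N|^2]$. As $J\to\infty$, the measure concentrates on the pairs $\sigma_1=(\omega,\epsilon)$, $\sigma_2=(\omega,-\epsilon)$ with $|\omega|^2=1-\epsilon^2$. By $O(N-1)$ symmetry, the covariance of the first components tends to $(1-\epsilon^2)/(N-1)>1/N$. In zero field, $O(N)$ symmetry gives $\|\avg{\sigma_1;\sigma_2}_0\|\le1/N$.
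\end{proof}

We do not know which even measures satisfy the DSS inequality for all ferromagnetic matrices with zero diagonal. In particular, we leave open the case of the abstract class $\mathcal G_-$ of \cite{EMN}, which is mentioned in \cite{Ho}.

\begin{thebibliography}{99}

\bibitem{ABBD} O.~Abdelghani, R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier. The Ding-Song-Sun inequality for a class of even ferromagnets. arXiv:2609.08980, 2026.

\bibitem{ShG} O.~Abdelghani, R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier. Log-Sobolev inequality for the sinh-Gordon model. arXiv:2609.28091, 2026.

\bibitem{ABF} M.~Aizenman, D.~J. Barsky, and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.}, 47:343--374, 1987.

\bibitem{ADS} M.~Aizenman, H.~Duminil-Copin, and V.~Sidoravicius. Random currents and continuity of Ising model's spontaneous magnetization. \emph{Comm. Math. Phys.}, 334:719--742, 2015.

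\bibitem{AC} B.~Andrews and J.~Clutterbuck. Proof of the fundamental gap conjecture. \emph{J. Amer. Math. Soc.}, 24:899--916, 2011.

\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier. Stochastic dynamics and the Polchinski equation: an introduction. \emph{Probab. Surv.}, 21:200--290, 2024.

\bibitem{BD} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for near critical Ising models. \emph{Comm. Pure Appl. Math.}, 77:2568--2576, 2024.

\bibitem{BM} J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov fields. \emph{Ann. Probab.}, 22:749--763, 1994.

\bibitem{Conforti} G.~Conforti. Weak semiconvexity estimates for Schr\"odinger potentials and logarithmic Sobolev inequality for Schr\"odinger bridges. arXiv:2301.00083.

\bibitem{DSS} J.~Ding, J.~Song, and R.~Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields}, 186:477--492, 2023.

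\bibitem{Eberle} A.~Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields}, 166:851--886, 2016.

\bibitem{EZ} C.~Efthymiou and K.~Zampetakis. On sampling diluted spin-glasses with unbounded interactions. arXiv:2603.22432, 2026.

\bibitem{EMN} R.~S. Ellis, J.~L. Monroe, and C.~M. Newman. The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Comm. Math. Phys.}, 46:167--182, 1976.

\bibitem{GKPPS} T.~S. Gunaratnam, D.~Krachun, C.~Panagiotis, R.~Panis, and F.~Severo. Supercritical sharpness for the random cluster representation of real-valued spin models. arXiv:2608.18045, 2026.

\bibitem{Ho} F.-H. Ho. The Ding--Song--Sun inequality via a maximum principle. arXiv:2609.10528, 2026.

\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.}, 44:2117--2146, 2016.

\bibitem{Newman} C.~M. Newman. Disordered Ising systems and random cluster representations. In \emph{Probability and Phase Transition}, pages 247--260. Kluwer, 1994.

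\bibitem{Yang} C.~N. Yang. The spontaneous magnetization of a two-dimensional Ising model. \emph{Phys. Rev.}, 85:808--816, 1952.

\end{thebibliography}

\end{document}
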